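\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{fact}[defn]{Fact}
\newtheorem{claim}[defn]{Claim}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{obs}[defn]{Observation}
\newtheorem{concl}[defn]{Conclusion}
\newtheorem{conv}[defn]{Convention}
\newtheorem{qst}[defn]{Question}

\newcommand{\xm}{\mathfrak{m}}
\newcommand{\xn}{\mathfrak{n}}
\newcommand{\ba}{\mathfrak{B}}
\newcommand{\de}{\mathcal{D}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ma}{\mathbf{a}}
\newcommand{\mb}{\mathbf{b}}
\newcommand{\mc}{\mathbf{c}}
\newcommand{\vp}{\varphi}
\newcommand{\trg}{T_{\mathbf{rg}}}

\title[Incomparability from one amalgamation lemma]{Incomparability in Keisler's order\\ from one amalgamation lemma}
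\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malliaris and Shelah proved that the generic clique-free hypergraphs $T_{n,k}$ and the theories $T_\xm$ built over sequences of sparse graphs are incomparable in Keisler's order. We give a short proof. Both separating ultrafilters come from one construction, whose conditions are finite sets of formulas. Both non-saturation arguments come from one lemma, which says when a union of conditions is a condition. The ultrafilter that fails for $T_{n,k}$ is obtained on every $\lambda\geq\aleph_{k+1}$, whatever the value of $n$.
\end{abstract}

\maketitle

This note concerns two families of simple unstable theories, the $T_{n,k}$ and the $T_\xm$. Malliaris and Shelah \cite{MS6} showed that no member of either family lies below a member of the other in Keisler's order. For each direction they build a Boolean algebra and an ultrafilter on it by a long induction, and prove that a chain condition designed for that direction survives. These chain conditions account for most of the work.

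The model-theoretic difference between the families is easy to state. In $T_{n,k}$, any number of matching finite pieces of a type can be amalgamated if they overlap as a $\Delta$-system, but $k+1$ pieces may conflict otherwise. In $T_\xm$, any $r$ matching pieces can be amalgamated however they overlap, provided that they place $x$ deep enough in a certain tree, but the depth needed grows with $r$.

\begin{qst}
Can incomparability be read directly from this difference?
\end{qst}

It can. If the generators of the Boolean algebra are themselves finite sets of formulas, then the two statements about amalgamation pass to the whole algebra by an immediate induction.

\begin{mainthm}
Let $\lambda$ be an uncountable cardinal.
\begin{enumerate}
\item Some regular ultrafilter on $\lambda$ is good for the random graph and for every $T_\xm$, and is not good for any $T_{n,k}$ with $\aleph_{k+1}\leq\lambda$.
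\item Some regular ultrafilter on $\lambda$ is good for the random graph and for every $T_{n,k}$, and is not good for any $T_\xm$.
\end{enumerate}
Hence every $T_{n,k}$ is incomparable with every $T_\xm$.
\end{mainthm}

Part (2) contains \cite[Theorem 6.5]{MS6}, and part (1) contains \cite[Theorem 5.8]{MS6}. The latter assumes that, for some infinite $\mu$, set mappings $[\lambda]^k\to[\lambda]^{\leq\mu}$ have free sets of size $n+1$. That assumption implies $\lambda\geq\aleph_{k+1}$, by the Kuratowski--Sierpi\'nski theorem \cite[\S\S 45--46]{EHMR}.

The plan is as follows. In \S\ref{s:earlier} we say where the ideas come from. In \S\ref{s:theories} we describe the theories and how their finite types amalgamate, and in \S\ref{s:prelim} we recall how to pass from a Boolean algebra to a regular ultrafilter. The construction is in \S\ref{s:sat}, together with the key Lemma \ref{l:key}. Parts (1) and (2) are proved in \S\ref{s:first} and \S\ref{s:second}. In \S\ref{s:both}, which the Main Theorem does not need, we add a counting argument to recover the refinements stated after \cite[Theorem 6.5]{MS6}. We end with two questions.

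\section{Relations to earlier work}\label{s:earlier}

The framework is the separation of variables of Malliaris and Shelah \cite{MS1}. Like \cite{MS6}, we quote from it a general existence theorem for good filters (Fact \ref{f:exist}), which involves no first-order theory. Beyond this we use only the basic properties of the theories (Fact \ref{f:qe}) and textbook set theory.

Building the algebra and the ultrafilter together, by freely adding solutions, is the method of \cite{MS4,MS6}. Replacing each parameter by the first one equal to it, and amalgamating over a $\Delta$-system in $T_{n,k}$, both occur in \cite[\S 6]{MS6}. The omitted type of \S\ref{s:second} and the counting in \S\ref{s:both} follow ideas of \cite{MS3,MS4}. Free sets were first used against the $T_{n,k}$ in \cite{MS2}. For $n=k+1$, the appendix of \cite{MS6} outlines two other routes to incomparability, through optimized or perfected ultrafilters; see also \cite{MS5}.

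The closest work in method is that of Shelah and Ulrich \cite{SU} and of Ulrich \cite{U1}. They label a dense set of forcing conditions by partial functions, so that boundedly many conditions with compatible labels have a common extension, and they show that iterations preserve this property. Ulrich uses it to separate the theories $T_{k+1,k}$ from one another. Lemma \ref{l:key} is a concrete relative of their preservation theorem, and the combination of countable approximations with a free set in \S\ref{s:first} is adapted from \cite[\S 2]{U1}. The reduction of general $n$ to $n=k+1$ by adding fixed vertices is in the spirit of the hypergraph patterns of \cite{U2}. Behind \S\ref{s:second} is the classical fact that finite support iterations preserve precaliber $\aleph_1$.

What is added here is a presentation in which a condition is its own label and the common extension is the union. One lemma then serves both directions. It replaces the Knaster argument of \cite[\S 4]{MS6}, the chain condition on systems of elementary submodels with its induction on tuples of ordinals, and the pattern transfer machinery imported from \cite{MS4}. We also need neither the locality of Keisler's order nor forcing names.

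\section{The theories and their finite types}\label{s:theories}

\begin{defn}
$\trg$ is the model completion of the theory of graphs. For $n>k\geq2$, $T_{n,k}$ is the model completion of the theory of $(k+1)$-uniform hypergraphs with no clique of size $n+1$. In both cases $R$ denotes the edge relation.
\end{defn}

A \emph{parameter} $\xm$ consists of finite graphs $E_i$ on vertex sets $m_i=\{0,\dots,m_i-1\}$ for $i<\omega$, with loops allowed, together with an infinite set of \emph{active} levels $i$. In \cite{MS4,MS6} the graphs are chosen so that small sets of vertices have a common neighbor and large sets do not. Until \S\ref{s:both} we use only two consequences of that choice.
\begin{enumerate}
\item[(E1)] Every vertex of $E_i$ has a neighbor, and every set of at most $i$ vertices has a common neighbor.
\item[(E2)] For all sufficiently large $i$, the set of all vertices of $E_i$ has no common neighbor.
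\end{enumerate}

\begin{defn}
The language of $T_\xm$ has a binary relation $R$, and unary predicates $Q_\eta,P_\eta$ of \emph{height} $h$ for each $h<\omega$ and $\eta\in\prod_{i<h}m_i$. The predicates of each height partition the universe, and those of height $h+1$ refine those of height $h$ in the obvious way. Thus each element has a \emph{side}, $Q$ or $P$, and a \emph{branch} in $\prod_{i<\omega}m_i$. Two elements \emph{may be joined} if they lie on opposite sides and their branches $\eta,\nu$ satisfy $(\eta(i),\nu(i))\in E_i$ at every active level $i$. The theory $T_\xm$ is the model completion of the universal theory which says all this, and says that $R$ is symmetric and holds only between elements that may be joined.
\end{defn}

In \cite{MS4,MS6} the relation $R$ is directed from the $Q$ side to the $P$ side. The two versions are interdefinable without quantifiers.

\begin{fact}[\cite{Hr}; {\cite[\S 2]{MS4}}]\label{f:qe}
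These model completions exist, are complete, and eliminate quantifiers.
\end{fact}

From now on $T$ is one of these theories. There are at most $2^{\aleph_0}$ of them, and we regard their languages as parts of a single countable language.

The \emph{basic formulas} of $T$ are $x\neq y$, $R(x,\bar y)$ and $\neg R(x,\bar y)$, and for $T_\xm$ also the \emph{unary formulas} $Q_\eta(x)$ and $P_\eta(x)$. By Fact \ref{f:qe}, a complete $1$-type over a set, if it contains no formula $x=a$, is implied by its basic formulas. Given a set of basic formulas with parameters, call $\bar a$ \emph{positive} if the set contains $R(x,\bar a)$, and \emph{negative} if it contains $\neg R(x,\bar a)$. We ignore the order of the entries of $\bar a$.

\begin{obs}\label{o:real}
A finite set of basic formulas over $M\models T$ is realized in $M$ if and only if no positive tuple is negative or has a repeated entry, and in addition:
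\begin{itemize}
\item for $T_{n,k}$: no $n$-clique of $M$ has all its $k$-subsets positive;
\item for $T_\xm$: there are a side and a branch which satisfy the unary formulas, such that an element with this side and branch may be joined to every positive parameter.
\end{itemize}
\end{obs}

\begin{proof}
Necessity is clear. For sufficiency, add to $M$ a new point whose only edges are the required ones, giving it the chosen side and branch in the case of $T_\xm$. This yields a model of the universal theory, in which $M$ is existentially closed.
\end{proof}

\begin{defn}
For a finite set $p$ of formulas, $V(p)$ is the set of variables occurring in $p$, and $p|_W$ is the set of formulas in $p$ whose variables all lie in $W$. Propositional letters, when they appear, count as variables. Say that $p$ and $q$ \emph{agree} if $p|_W=q|_W$ for $W=V(p)\cap V(q)$.
\end{defn}

If $H$ is a finite family of pairwise agreeing sets, then
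\begin{equation}\label{e:restr}
\big(\textstyle\bigcup H\big)|_{V(p)}=p\qquad\text{for each }p\in H.
\end{equation}

\begin{obs}\label{o:delta}
Any $\omega_1$-sequence of finite sets of formulas has an uncountable subsequence whose terms pairwise agree and whose sets of variables form a $\Delta$-system.
\end{obs}

\begin{proof}
Apply the $\Delta$-system lemma to the sets $V(p)$, obtaining a root $W$. There are only countably many possibilities for $p|_W$.
\end{proof}

The next claim contains all the model theory we need.

\begin{claim}\label{c:local}
Let $u_0,\dots,u_{r-1}$ be pairwise agreeing finite sets of basic formulas of $T$, with union $u$. Assign distinct elements of $M\models T$ to the variables of $u$ other than $x$, and suppose that each $u_\ell$ is realized in $M$. Then $u$ is realized in $M$ in each of the following cases.
\begin{enumerate}
\item[(a)] $T=\trg$.
\item[(b)] $T=T_{n,k}$, and either $r\leq k$ or the sets $V(u_\ell)$ form a $\Delta$-system.
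\item[(c)] $T=T_\xm$, the set $u$ contains a unary formula of height $h$, and at each active level $i\geq h$ every set of at most $|V(u)|$ vertices has a common neighbor.
\end{enumerate}
\end{claim}

\begin{proof}
Discard any empty $u_\ell$, so that $x\in V(u_\ell)$ for all $\ell$, and identify the other variables with their values. We check the criterion of Observation \ref{o:real}. No positive tuple has a repeated entry. None is negative, since by \eqref{e:restr} the two offending formulas would lie in a single $u_\ell$. This proves (a).

For (b), suppose that $B$ is an $n$-clique with all its $k$-subsets positive. Then every subset of $B$ of size at most $k$ lies in some $V(u_\ell)$. But $B$ itself lies in none, by \eqref{e:restr} and because each $u_\ell$ is realized. So choose $b_\ell\in B\setminus V(u_\ell)$ for each $\ell$. If $r\leq k$, then $\{b_0,\dots,b_{r-1}\}$ lies in no $V(u_\ell)$, a contradiction. In the $\Delta$-system case $b_0$ is outside the root, so it belongs to exactly one $V(u_\ell)$. For this $\ell$, the pair $\{b_0,b_\ell\}$ lies in none of the sets. This is a contradiction since $k\geq2$.

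For (c), we may take $h$ maximal. By \eqref{e:restr}, each $u_\ell$ contains all the unary formulas of $u$. So the realizations of the $u_\ell$ have the same side, and their branches have the same initial segment $\eta$ of length $h$. Every positive parameter therefore lies on the other side, and its branch is adjacent to $\eta$ at the active levels below $h$. Extend $\eta$ to a branch by choosing, at each active level $i\geq h$, a common neighbor of the $i$-th entries of the branches of the positive parameters.
\end{proof}

\section{Preliminaries on Boolean algebras and ultrafilters}\label{s:prelim}

Let $I$ be a set of infinite cardinality $\lambda$. A filter on $I$ is \emph{regular} if it has $\lambda$ members such that each $t\in I$ lies in only finitely many of them. It is \emph{good} if, for every family $\langle Y_u:u\in[\lambda]^{<\aleph_0}\rangle$ of its members which decreases as $u$ grows, it has members $Z_\gamma$ ($\gamma<\lambda$) with $\bigcap_{\gamma\in u}Z_\gamma\subseteq Y_u$ for all nonempty $u$.

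A regular ultrafilter $\de$ on $I$ is \emph{good for $T$} if $M^I/\de$ is $\lambda^+$-saturated for every $M\models T$. The choice of $M$ is in fact immaterial \cite{Ke}. In Keisler's order, $T_1\trianglelefteq T_2$ means that every regular ultrafilter good for $T_2$ is good for $T_1$.

\begin{fact}[The existence theorem of \cite{MS1}]\label{f:exist}
If $\ba$ is a complete c.c.c.\ Boolean algebra of size at most $2^\lambda$, then there is a surjective homomorphism $\jj:\mathcal P(I)\to\ba$ such that $\jj^{-1}(\{1\})$ is a regular good filter.
\end{fact}

Inside a formula, a finite set of formulas will stand for its conjunction.

\begin{defn}
Let $\uu$ be an ultrafilter on $\ba$. A \emph{problem} for $(\ba,\uu)$ is a triple $(T,\|\cdot\|,\Phi)$ such that:
\begin{enumerate}
\item $\theta\mapsto\|\theta\|\in\ba$ is defined on the formulas of $T$ with free variables among $\{y_\gamma:\gamma<\lambda\}$, commutes with the Boolean operations, and sends consequences of $T$ to $1$;
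\item $\Phi$ is a set of basic formulas in $x$ and the $y_\gamma$, and $\|\exists x\,u\|\in\uu$ for every finite $u\subseteq\Phi$.
\end{enumerate}
A \emph{solution} is a family $\langle\mc_\vp:\vp\in\Phi\rangle$ in $\uu$ with $\bigwedge_{\vp\in u}\mc_\vp\leq\|\exists x\,u\|$ for every finite $u\subseteq\Phi$.
\end{defn}

The following is the part of separation of variables that we use.

\begin{claim}\label{c:transfer}
Let $\jj$ be as in Fact \ref{f:exist}, and suppose that every problem for $(\ba,\uu)$ with theory $T$ has a solution. Then the regular ultrafilter $\de=\jj^{-1}(\uu)$ is good for $T$.
\end{claim}

\begin{proof}
Let $M\models T$ and $a_\gamma\in M^I$ for $\gamma<\lambda$. It suffices to realize any set $\Phi$ of basic formulas which is finitely satisfiable in $M^I/\de$ when $y_\gamma$ is read as $a_\gamma/\de$. Setting $\|\theta\|=\jj\{t:M\models\theta(\bar a(t))\}$ gives a problem. Take a solution, and sets $C_\vp\subseteq I$ with $\jj(C_\vp)=\mc_\vp$.

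For finite $u\subseteq\Phi$, let $Y_u$ be the set of $t$ such that $\{\vp\in u:t\in C_\vp\}$ is realized in $M$ with the parameters $\bar a(t)$. The inequalities for the subsets of $u$ give $\jj(Y_u)=1$. By goodness and regularity there are sets $Z_\vp$ with $\jj(Z_\vp)=1$ and $\bigcap_{\vp\in u}Z_\vp\subseteq Y_u$, such that each $t$ lies in only finitely many $Z_\vp$. So for each $t$ some $c(t)\in M$ realizes $\{\vp:t\in Z_\vp\cap C_\vp\}$. Since $Z_\vp\cap C_\vp\in\de$, the element $c/\de$ realizes $\Phi$.
\end{proof}

Finally, let $\PP$ be a family of sets, ordered by reverse inclusion. Recall that its \emph{completion} is a complete Boolean algebra $\ba$ with an order-preserving map $p\mapsto[p]$ from $\PP$ onto a dense subset of $\ba\setminus\{0\}$; see \cite[II.3, VII.7]{Ku}. We use freely that if $\mb\wedge[p_1]\wedge\dots\wedge[p_r]>0$, then some $q\in\PP$ contains $p_1\cup\dots\cup p_r$ and satisfies $[q]\leq\mb$.

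\section{Both directions: saturation}\label{s:sat}

\begin{conv}
For the rest of the paper, fix an uncountable $\lambda$, a set $I$ of size $\lambda$, and a set $\mct$ of theories from \S\ref{s:theories}. These are the theories to be saturated.
\end{conv}

Take propositional letters $z_\epsilon$ for $\epsilon<\lambda$. For each \emph{stage} $\alpha<2^\lambda$, take a separate copy $x^\alpha,y^\alpha_\gamma$ of the variables $x,y_\gamma$. We drop the superscript when only one stage is in view.

A \emph{precondition} is a finite set $p$ consisting of literals $z_\epsilon$ or $\neg z_\epsilon$ and of basic formulas, each written in the variables of one stage. Let $p^\alpha$ be the set of its formulas of stage $\alpha$. Let $p^{<\alpha}$ be the set of its literals together with its formulas of stages below $\alpha$.

For bookkeeping, a \emph{code} is a triple $(T,F,\Phi)$, where $T\in\mct$, $\Phi$ is a set of basic formulas of $T$ in $x$ and the $y_\gamma$, and $F$ assigns a countable set of preconditions to each formula $\theta(\bar y)$ of $T$. There are at most $2^\lambda$ codes. List them as $\langle(T_\alpha,F_\alpha,\Phi_\alpha):\alpha<2^\lambda\rangle$, with each one occurring cofinally often.

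\begin{defn}\label{d:constr}
By recursion on $\alpha\leq2^\lambda$ define a set $\PP_\alpha$ of preconditions, with completion $\ba_\alpha$, and an ultrafilter $\uu_\alpha$ on $\ba_\alpha$.
\begin{enumerate}
\item $\PP_0$ consists of the finite consistent sets of literals, and $\uu_0$ contains $[\{\neg z_\epsilon\}]$ for every $\epsilon$.
\item At a limit, $\PP_\alpha$ is the union of the earlier sets, and $\uu_\alpha$ extends the earlier ultrafilters.
\item Call stage $\alpha$ \emph{used} if every $F_\alpha(\theta)$ is a subset of $\PP_\alpha$ and, setting $\|\theta\|_\alpha=\bigvee\{[p]:p\in F_\alpha(\theta)\}$, the triple $(T_\alpha,\|\cdot\|_\alpha,\Phi_\alpha)$ is a problem for $(\ba_\alpha,\uu_\alpha)$. If $\alpha$ is not used, nothing changes. If it is, then for finite sets $u$ of basic formulas of $T_\alpha$ of stage $\alpha$, put
\[
\mb_\alpha(u)=\|\exists x\,u\|_\alpha\wedge\bigwedge\{\|y_\delta\neq y_\gamma\|_\alpha: y_\gamma\in V(u),\ \delta<\gamma\},
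\]
and let
\[
\PP_{\alpha+1}=\{q\cup u: q\in\PP_\alpha,\ [q]\leq\mb_\alpha(u)\}.
\]
Let $\uu_{\alpha+1}$ extend $\uu_\alpha$ and contain a solution of the problem.
\end{enumerate}
Write $\PP,\ba,\uu$ for the final objects, and call the members of $\PP$ \emph{conditions}.
\end{defn}

Informally, $\mb_\alpha(u)$ says that $u$ has a realization and that each of its parameters appears under its first name. Note that $\mb_\alpha(\emptyset)=1$, so the $\PP_\alpha$ increase. The next two statements, verified along with the recursion, show that the required ultrafilters exist.

\begin{obs}\label{o:mix}
Let $\alpha\leq\beta$ and $p\in\PP_\beta$. Then $p^{<\alpha}\in\PP_\alpha$, and $p\cup q\in\PP_\beta$ whenever $p^{<\alpha}\subseteq q\in\PP_\alpha$.
\end{obs}

This is immediate by induction on $\beta$, since the requirement $[q]\leq\mb_\beta(u)$ persists when $q$ is enlarged. It shows that the inclusion of $\PP_\alpha$ in $\PP_\beta$ is a complete embedding. So we may regard $\ba_\alpha$ as a complete subalgebra of $\ba_\beta$, and $[p]$ is unambiguous.

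\begin{claim}\label{c:solve}
If $\alpha$ is used, then some ultrafilter on $\ba_{\alpha+1}$ extends $\uu_\alpha$ and contains a solution of $(T_\alpha,\|\cdot\|_\alpha,\Phi_\alpha)$.
\end{claim}

\begin{proof}
We omit the subscript on $\|\cdot\|_\alpha$. For $\vp\in\Phi_\alpha$, say that $p\in\PP_{\alpha+1}$ \emph{secures} $\vp$ if $[p^{<\alpha}]\leq\|\forall x\,(p^\alpha\to\vp)\|$. This persists when $p$ is enlarged. Let $\mc_\vp=\bigvee\{[p]:p\text{ secures }\vp\}$, and fix a finite $u\subseteq\Phi_\alpha$.

Below any nonzero element of $\ba_{\alpha+1}$ under $\bigwedge_{\vp\in u}\mc_\vp$ there is some $[p]$ such that $p$ secures every $\vp\in u$. Since also $[p^{<\alpha}]\leq\|\exists x\,p^\alpha\|$, we have $[p]\leq\|\exists x\,u\|$. Hence $\bigwedge_{\vp\in u}\mc_\vp\leq\|\exists x\,u\|$.

It remains to show that $\bigwedge_{\vp\in u}\mc_\vp$ meets any given $\ma\in\uu_\alpha$. We may assume that $\ma\leq\|\exists x\,u\|$. For each variable $y_\gamma$ of $u$ in turn, let $\gamma^*$ be least such that $\ma\wedge\|y_\gamma=y_{\gamma^*}\|>0$, and replace $\ma$ by this meet. By minimality, now $\ma\leq\|y_\delta\neq y_{\gamma^*}\|$ for all $\delta<\gamma^*$. Let $u^*$ result from $u$ by replacing each $y_\gamma$ with $y_{\gamma^*}$. At the end we have
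\[
0<\ma\leq\mb_\alpha(u^*)\wedge\|\forall x\,(u^*\leftrightarrow u)\|.
\]
Choose $q\in\PP_\alpha$ with $[q]\leq\ma$. Then $q\cup u^*$ belongs to $\PP_{\alpha+1}$ and secures every $\vp\in u$. So $0<[q\cup u^*]\leq\ma\wedge\bigwedge_{\vp\in u}\mc_\vp$.
\end{proof}

\begin{defn}
A condition $p$ is \emph{$r$-deep} if, whenever $p^\alpha\neq\emptyset$ and $T_\alpha$ has the form $T_\xm$, the set $p^\alpha$ contains a unary formula of height at least $r\,|V(p^\alpha)|$. If $\mct$ contains no $T_\xm$, this holds for every $p$.
\end{defn}

\begin{claim}\label{c:deep}
For each $r<\omega$, every $p\in\PP_\alpha$ is contained in an $r$-deep member of $\PP_\alpha$.
\end{claim}

\begin{proof}
We use induction on $\alpha$. The only case that needs an argument is $p=q\cup u\in\PP_{\alpha+1}$, where $u=p^\alpha\neq\emptyset$ and $T_\alpha=T_\xm$. For any $h$, the finitely many predicates $S$ of height $h$ partition the universe, so
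\begin{equation}\label{e:split}
\mb_\alpha(u)=\bigvee_S\mb_\alpha(u\cup\{S(x)\}).
\end{equation}
Take $h=r|V(u)|$. By \eqref{e:split}, there are $S$ and $q'\supseteq q$ in $\PP_\alpha$ with $[q']\leq\mb_\alpha(u\cup\{S(x)\})$. By induction we may take $q'$ to be $r$-deep. Then $q'\cup u\cup\{S(x)\}$ is as required.
\end{proof}

\begin{lemma}[Amalgamation]\label{l:key}
Let $p_0,\dots,p_{r-1}$ be pairwise agreeing $r$-deep conditions. Suppose that either
\begin{enumerate}
\item the sets $V(p_\ell)$ form a $\Delta$-system, or
\item $r\leq k$ for every $T_{n,k}\in\mct$.
\end{enumerate}
Then $p=p_0\cup\dots\cup p_{r-1}$ is a condition.
\end{lemma}

\begin{proof}
First note that at a used stage $\alpha$, whenever sets $u_\ell$ fall under one of the cases of Claim \ref{c:local},
\begin{equation}\label{e:amalg}
\bigwedge_\ell\mb_\alpha(u_\ell)\leq\mb_\alpha\Big(\bigcup_\ell u_\ell\Big).
\end{equation}
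Indeed, both sides involve the same terms $\|y_\delta\neq y_\gamma\|_\alpha$. These terms make the parameters distinct, and the claim says that $T_\alpha$ proves the remaining implication.

We now show that $p^{<\alpha}\in\PP_\alpha$ by induction on $\alpha$. Agreement gives the case $\alpha=0$. Limit stages, and stages with $p^\alpha=\emptyset$, are trivial. At any other stage the sets $p_\ell^\alpha$ fall under Claim \ref{c:local}. For $\trg$ and $T_{n,k}$ this is immediate. For $T_\xm$ it follows from (E1), because $p^\alpha$ contains a unary formula of height at least $r\max_\ell|V(p_\ell^\alpha)|\geq|V(p^\alpha)|$. Therefore
\[
[p^{<\alpha}]\leq\bigwedge_\ell[p_\ell^{<\alpha}]\leq\bigwedge_\ell\mb_\alpha(p_\ell^\alpha)\leq\mb_\alpha(p^\alpha),
\]
which says that $p^{<\alpha+1}\in\PP_{\alpha+1}$.
\end{proof}

\begin{concl}\label{c:sat}
There is a surjective homomorphism $\jj:\mathcal P(I)\to\ba$ such that $\de=\jj^{-1}(\uu)$ is a regular ultrafilter which is good for every $T\in\mct$.
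\end{concl}

\begin{proof}
Given $\aleph_1$ nonzero elements of $\ba$, choose a $2$-deep condition below each. By Observation \ref{o:delta} and Lemma \ref{l:key}, two of these conditions have a union which is a condition. So $\ba$ is c.c.c. Each element of $\ba$ is therefore the join of countably many $[p]$. Thus $|\ba|\leq2^\lambda$, and Fact \ref{f:exist} provides $\jj$.

It follows also that each problem for $(\ba,\uu)$ with theory in $\mct$ is given by a code involving at most $\lambda$ conditions. Since $\operatorname{cf}(2^\lambda)>\lambda$, this code is listed at some stage $\alpha$ such that all these conditions lie in $\PP_\alpha$. As $\uu\cap\ba_\alpha=\uu_\alpha$, that stage is used and the problem is solved. Now apply Claim \ref{c:transfer}.
\end{proof}

\begin{conv}
Fix $\jj$ and $\de$ as in Conclusion \ref{c:sat}. For each letter $z_\epsilon$, fix $X_\epsilon\subseteq I$ with $\jj(X_\epsilon)=[\{z_\epsilon\}]$. We reindex the letters as convenient.
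\end{conv}

By the choice of $\uu_0$, no $X_\epsilon$ belongs to $\de$. By Observation \ref{o:mix} with $\alpha=0$, letters that do not occur in a condition can be added to it with any signs we like. These two facts will produce the omitted types.

\section{First direction: non-saturation}\label{s:first}

We first show that, for the purpose of agreement, any family of conditions can be replaced by a countable one.

\begin{claim}\label{c:ctble}
Every $\mcf\subseteq\PP$ has a countable subset $\mcf'$ with the following property. If $H$ is a finite family of pairwise agreeing conditions and $H\cap\mcf\neq\emptyset$, then some member of $\mcf'$ agrees with every member of $H$.
\end{claim}

\begin{proof}
Suppose not. Then we can choose such families $H_\zeta$, and $p_\zeta\in H_\zeta\cap\mcf$, recursively for $\zeta<\omega_1$, so that no $p_{\zeta'}$ with $\zeta'<\zeta$ agrees with every member of $H_\zeta$. By Observation \ref{o:delta}, there are $\zeta'<\zeta$ such that $\bigcup H_{\zeta'}$ and $\bigcup H_\zeta$ agree. By \eqref{e:restr}, every member of $H_{\zeta'}$ then agrees with every member of $H_\zeta$, a contradiction.
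\end{proof}

\begin{lemma}\label{l:first}
Let $n>k\geq2$ and $\lambda\geq\aleph_{k+1}$. Suppose that $k'>k$ for every $T_{n',k'}\in\mct$. Then $\de$ is not good for $T_{n,k}$.
\end{lemma}

\begin{proof}
\emph{The type.} Take disjoint sets $A_0,\dots,A_k,B$ with $|A_\ell|=\aleph_{\ell+1}$ and $|B|=n-k-1$, and let $A=\bigcup_\ell A_\ell$. A \emph{transversal} is a subset of $A$ with exactly one point in each $A_\ell$. Give each transversal $e$ its own letter $z_e$.

For $t\in I$, define a hypergraph on $A\cup B$ whose edges are the $(k+1)$-sets meeting $B$ and the transversals $e$ with $t\in X_e$. It has no $(n+1)$-clique, since such a clique would have at least $k+2$ points in $A$, two of them in the same $A_\ell$. So it embeds, by a map $v\mapsto a_v(t)$, in a fixed $\lambda^+$-saturated $M\models T_{n,k}$.

In $M^I/\de$ the elements $a_v/\de$ are distinct. There are no edges among those with $v\in A$, because no $X_e$ is in $\de$. Any $n$ points of $A\cup B$ include $k+1$ points of $A$, so they do not form a clique. By Observation \ref{o:real}, the formulas saying that $x$ forms an edge with every $k$-subset of $\{a_v/\de:v\in A\cup B\}$ are finitely satisfiable. Suppose for a contradiction that $c/\de$ realizes them.

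For $s\in[A]^k$, let $\mc_s\in\uu$ be the image under $\jj$ of the set of $t$ such that $c(t)$ forms an edge with every $k$-subset of $\{a_v(t):v\in s\cup B\}$. If $e$ is a transversal and $t\in X_e$, then $e\cup B$ is an $n$-clique at $t$, and $c(t)$ cannot extend it to an $(n+1)$-clique. Every $k$-subset of $e\cup B$ lies in $s\cup B$ for some $s\in[e]^k$. Hence
\begin{equation}\label{e:zero}
[\{z_e\}]\wedge\bigwedge_{s\in[e]^k}\mc_s=0.
\end{equation}

\emph{A free transversal.} Let $\mcf_s$ be the set of $(k+1)$-deep conditions $p$ with $[p]\leq\mc_s$, and let $\mcf'_s$ be given by Claim \ref{c:ctble}. Let $G(s)$ be the union of the transversals whose letters occur in members of $\mcf'_s$. This is a countable set. Choose $w_k\in A_k,\dots,w_0\in A_0$, in this order, so that
\[
w_\ell\notin G(\{v_0,\dots,v_{\ell-1},w_{\ell+1},\dots,w_k\})\quad\text{for all }v_0\in A_0,\dots,v_{\ell-1}\in A_{\ell-1}.
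\]
This is possible because at most $\aleph_\ell$ points of $A_\ell$ are excluded. Put $e=\{w_0,\dots,w_k\}$ and $s_\ell=e\setminus\{w_\ell\}$. Then $w_\ell\notin G(s_\ell)$, so $z_e$ occurs in no member of any $\mcf'_{s_\ell}$.

\emph{The contradiction.} The meet $\bigwedge_\ell\mc_{s_\ell}$ is in $\uu$, so it is nonzero. By Claim \ref{c:deep}, some condition $q$ therefore belongs to every $\mcf_{s_\ell}$. Using Claim \ref{c:ctble}, choose successively $p_\ell\in\mcf'_{s_\ell}$, for $\ell\leq k$, agreeing with each of $q,p_0,\dots,p_{\ell-1}$. By Lemma \ref{l:key}(2) with $r=k+1$, the union $p=p_0\cup\dots\cup p_k$ is a condition. The letter $z_e$ does not occur in $p$, so $p\cup\{z_e\}$ is a condition too. Its image is a nonzero element below the left side of \eqref{e:zero}, a contradiction.
\end{proof}

\begin{theorem}
Part \textup{(1)} of the Main Theorem holds.
\end{theorem}

\begin{proof}
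Let $\mct$ consist of $\trg$ and all the $T_\xm$. Apply Conclusion \ref{c:sat} and Lemma \ref{l:first}.
\end{proof}

\section{Second direction: non-saturation}\label{s:second}

\begin{lemma}\label{l:second}
If $\mct$ contains no theory of the form $T_\xm$, then $\de$ is not good for any $T_\xn$.
\end{lemma}

\begin{proof}
\emph{The type.} Let $m_i$ and $E_i$ come from $\xn$. Use letters $z_{\zeta,i,j}$ for $\zeta<\omega_1$, $i<\omega$ and $0<j<m_i$, and call $i$ the \emph{level} of such a letter. For $t\in I$, define a branch $\nu_{\zeta,t}$ by
\[
\nu_{\zeta,t}(i)=|\{j:0<j<m_i\text{ and }t\in X_{\zeta,i,j}\}|.
\]
In an $\aleph_1$-saturated $M\models T_\xn$, choose $a_\zeta(t)$ on the $P$ side with this branch. No $X_{\zeta,i,j}$ is in $\de$, so every $a_\zeta/\de$ has the constant branch $0$. By (E1) and Observation \ref{o:real}, the set $\{R(x,a_\zeta/\de):\zeta<\omega_1\}$ is finitely satisfiable. Suppose that $c/\de$ realizes it, and choose conditions $p_\zeta$ with
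\[
[p_\zeta]\leq\jj\{t:M\models R(c(t),a_\zeta(t))\}.
\]
By Observation \ref{o:delta}, we may restrict to uncountably many $\zeta$ so that the $p_\zeta$ pairwise agree and the $V(p_\zeta)$ form a $\Delta$-system. We may also arrange that a single $h<\omega$ bounds the levels of the letters occurring in them.

\emph{The contradiction.} Choose an active level $i>h$ at which (E2) holds, and distinct indices $\zeta_j$ for $j<m_i$. By Lemma \ref{l:key}(1), the union $\bigcup_jp_{\zeta_j}$ is a condition. It mentions no letter of level $i$. So we can extend it to a condition $q$ by adding, for each $j<m_i$, the literals
\begin{equation}\label{e:lits}
z_{\zeta_j,i,j'}\quad(0<j'\leq j),\qquad\neg z_{\zeta_j,i,j'}\quad(j<j'<m_i).
\end{equation}
Let $Y$ be the set of $t$ such that $R(c(t),a_{\zeta_j}(t))$ holds and $\nu_{\zeta_j,t}(i)=j$, for all $j<m_i$. Then $0<[q]\leq\jj(Y)$, so there is some $t\in Y$. The $i$-th entry of the branch of $c(t)$ is a common neighbor of all the vertices of $E_i$. This contradicts (E2).
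\end{proof}

\begin{theorem}
Part \textup{(2)} of the Main Theorem holds.
\end{theorem}

\begin{proof}
Let $\mct$ consist of $\trg$ and all the $T_{n,k}$. Apply Conclusion \ref{c:sat} and Lemma \ref{l:second}.
\end{proof}

Taking $\lambda=\aleph_\omega$, part (1) gives $T_{n,k}\not\trianglelefteq T_\xm$ and part (2) gives $T_\xm\not\trianglelefteq T_{n,k}$, for all $n>k\geq2$ and all $\xm$. This completes the proof of the Main Theorem.

\section{Splitting both families at once}\label{s:both}

The same ultrafilters can also distinguish the $T_\xm$ from one another. In this section all parameters have the same graphs $E_i$ and differ only in their active levels. Put $m_i^\circ=\prod_{i'<i}m_{i'}$; this tends to infinity, by (E1) and (E2). We assume the following quantitative form of ``small'' and ``large,'' which the graphs of \cite[\S 6]{MS4} satisfy.
\begin{enumerate}
\item[(E3)] For each $d<\omega$ and all sufficiently large $i$, every set of at most $m_i^\circ$ vertices of $E_i$ has a common neighbor, and no set of at least $m_i/(m_i^\circ)^d$ vertices has one.
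\end{enumerate}

\begin{lemma}\label{l:third}
Suppose that, for any finitely many $\xm$ with $T_\xm\in\mct$, infinitely many levels are active for $\xn$ and for none of these $\xm$. Then $\de$ is not good for $T_\xn$.
\end{lemma}

\begin{proof}
Obtain $c$, the $p_\zeta$ and $h$ as in the first part of the proof of Lemma \ref{l:second}, arranging also that $|V(p_\zeta)|\leq h$. Let $K$ be the finite set of stages $\alpha$ such that $x^\alpha$ lies in the root of the $\Delta$-system and $T_\alpha$ has the form $T_\xm$. Choose a level $i>h$ which is active for $\xn$ and inactive for each $T_\alpha$ with $\alpha\in K$. By (E3) we may take $i$ so large that:
\begin{enumerate}
\item[(i)] at every level above $i$, every set of at most $hm_i$ vertices has a common neighbor;
\item[(ii)] no set of at least $m_i/(2m_i^\circ)^{|K|}$ vertices of $E_i$ has a common neighbor.
\end{enumerate}
Choose distinct $\zeta_j$ for $j<m_i$, and write $p_j$ for $p_{\zeta_j}$. Start with $J=m_i$, and with $q\in\PP_0$ consisting of the literals in the $p_j$ and those in \eqref{e:lits}.

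Now go through the finitely many stages $\alpha$ at which some $p_j^\alpha$ is nonempty, in increasing order. We enlarge $q$ and shrink $J$ so that, on reaching $\alpha$, we have $q\in\PP_\alpha$ and $q\supseteq p_j^{<\alpha}$ for all $j\in J$.

Suppose $\alpha\notin K$. Then either at most one $p_j^\alpha$ is nonempty, or case (a) or (b) of Claim \ref{c:local} applies. By \eqref{e:amalg}, we may add $\bigcup_{j\in J}p_j^\alpha$ to $q$.

Suppose $\alpha\in K$. Using \eqref{e:split} once for each $j\in J$, enlarge $q$ within $\PP_\alpha$ so that $[q]\leq\mb_\alpha(p_j^\alpha\cup\{S_j(x)\})$ for some predicates $S_j$ of height $i$. There are $2m_i^\circ$ such predicates. So, after shrinking $J$ by at most this factor, we may assume that $S_j$ is the same $S$ for all $j\in J$. The sets $p_j^\alpha\cup\{S(x)\}$ pairwise agree and involve at most $hm_i$ variables in all. They fall under Claim \ref{c:local}(c), by (i) and because level $i$ is inactive for $T_\alpha$. By \eqref{e:amalg}, we may add their union to $q$.

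At the end, $q$ is a condition containing the literals \eqref{e:lits} and every $p_j$ with $j\in J$. As in Lemma \ref{l:second}, it follows that $J$ has a common neighbor in $E_i$. But $|J|\geq m_i/(2m_i^\circ)^{|K|}$, which contradicts (ii).
\end{proof}

\begin{concl}
Let $\mathbf M$ be a family of parameters as in this section, each having infinitely many active levels outside those of any finitely many others. Let $\mathcal M\subseteq\mathbf M$ and $2\leq\mathbf k<\omega$. On every uncountable $\lambda$ there is a regular ultrafilter which is:
\begin{enumerate}
\item good for $\trg$, for $T_\xm$ when $\xm\in\mathcal M$, and for $T_{n,k}$ when $k\geq\mathbf k$;
\item not good for $T_\xn$ when $\xn\in\mathbf M\setminus\mathcal M$;
\item not good for $T_{n,k}$ when $k<\mathbf k$ and $\aleph_{k+1}\leq\lambda$.
\end{enumerate}
\end{concl}

\begin{proof}
Let $\mct$ be the set of theories in (1). Apply Conclusion \ref{c:sat} and Lemmas \ref{l:third} and \ref{l:first}.
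\end{proof}

The continuum many parameters of \cite{MS4} have independent sets of active levels, so they form such a family. The case $\mathbf k=2$ then gives \cite[Conclusion 6.6]{MS6}, and with it the theorem of \cite{MS4} that Keisler's order has continuum many classes. For $\lambda\geq\aleph_{\mathbf k}$ we also obtain the variant stated in \cite[Remark 6.7]{MS6}.

\section{Two questions}

\begin{qst}
Can $\aleph_{k+1}$ be replaced by $\aleph_k$ in part \textup{(1)} of the Main Theorem?
\end{qst}

The bound is used only to find the free transversal in Lemma \ref{l:first}. A similar gap of one cardinal is discussed in \cite[\S 2]{U1}.

\begin{qst}
For fixed $k$, does the Keisler class of $T_{n,k}$ depend on $n$?
\end{qst}

Neither the saturation nor the non-saturation results above depend on $n$.

\end{document}
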